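\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Periodic orbits of circle invariant contact forms]{Multiplicity and ellipticity of periodic orbits for circle invariant contact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study contact forms on $S^{2n+1}$ and $S^*S^{n+1}$ that are invariant under the prequantization circle action, with no convexity, index or non-degeneracy assumption. We show that the number of simple closed orbits is at least the total Betti number of the base, even when this exceeds the Lusternik--Schnirelmann bound. In particular, Anosov's conjecture holds for every smooth Finsler sphere whose geodesic flow commutes with the round one. On $S^{2n+1}$, and on $S^*S^{n+1}$ for odd $n$, we also show that if there are finitely many simple closed orbits then $n+1$ of them are irrationally elliptic. The main tool is a localization theorem in equivariant Floer homology which detects Floquet multipliers that cancel in all Conley--Zehnder indices.
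\end{abstract}

\maketitle

\section{Introduction}

Let $M^{2n+1}$ be a prequantization of a closed symplectic manifold $B$, and let $r_B$ be the total rank of $H_*(B;\Q)$. When $B$ has a Hamiltonian circle action with isolated fixed points, $M$ carries Reeb flows with exactly $r_B$ simple closed orbits. The irrational ellipsoids and Katok's Finsler metrics on spheres \cite{Zil} are of this kind. They suggest two conjectures: that $r_B$ is a lower bound for every Reeb flow on $M$, and that the closed orbits are irrationally elliptic when there are finitely many of them. The first is due to Anosov \cite{Ano} for Finsler spheres. The second appears in \cite{WHL} for convex hypersurfaces.

Abreu and Macarini \cite{AM1} obtained the bound $r_B$ for non-degenerate dynamically convex contact forms on a class of prequantizations that includes $S^{2n+1}$ and $S^*S^{n+1}$, extending work of Long and Zhu \cite{LZ} and Wang \cite{Wan}. Their index hypothesis has since been weakened considerably \cite{DLW,GGM,AM2}. \c{C}ineli, Ginzburg and G\"urel \cite{CGG1} removed non-degeneracy for dynamically convex forms on $S^{2n+1}$; see also \cite{CGG2}. For degenerate Finsler metrics there are partial results under curvature pinching \cite{DX,DD}.

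Two difficulties remain, even under convexity. The first is that degenerate problems are treated by Lusternik--Schnirelmann theory, which gives the cup-length bound $n+1$ rather than $r_B$. For an odd-dimensional sphere $S^m$ these numbers are $m$ and $m+1$, and Ziller \cite{Zil} proposed the bound $m$ where Anosov had proposed $m+1$. The second is that ellipticity has been established in low dimensions \cite{WHL,LO} or under non-resonance conditions \cite{GG4,CGG1}, but not in general. Both have the same source. Two equal Floquet multipliers of opposite Krein sign cancel in the Conley--Zehnder index of every iterate. Index theory therefore cannot tell such a pair from a hyperbolic or a degenerate block.

In this paper we overcome both difficulties for contact forms on $S^{2n+1}$ and $S^*S^{n+1}$ that are invariant under the circle action. These forms correspond to arbitrary positive functions $H$ on $B$, and they include the ellipsoids and the Katok metrics. Theorem \ref{thm:main} gives the sharp bound $r_B$ and Theorem \ref{thm:elliptic} gives irrational ellipticity. We do not settle either conjecture without the invariance; see Section \ref{sec:invariance}.

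The idea is to follow the Floer homology of $tH$ for all real $t>0$. At special times several critical points of $H$ have exactly the same action. Equivariant localization then bounds from below the number of resonant frequencies at each of these points, counted \emph{without} signs (Theorem \ref{thm:loc}). Adding the bounds obtained at different times accounts for all $n$ degrees of freedom.

\vskip .2cm
\noindent{\bf Organization of the paper.} Section \ref{sec:results} contains the statements and Section \ref{sec:background} the background on Floer homology. In Section \ref{sec:family} we compute the filtered Floer homology of $tH$. The localization theorem is proved in Section \ref{sec:loc}, the main theorem in Section \ref{sec:main}, and the remaining results in Section \ref{sec:rest}.

\section{Statement of the results}
\label{sec:results}

\subsection{Main result}

Throughout, $\pi:M^{2n+1}\to B$ is a simply connected prequantization of a closed symplectic manifold $(B,\om)$ with $c_1(TB)=N[\om]$ and $N>0$. We write $\beta$ for the connection form, so that $d\beta=\pi^*\om$ and the Reeb flow of $\beta$ is a free action of $S^1=\R/\Z$. An \emph{invariant contact form} is a form
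\[
\alpha=\beta/(H\circ\pi),\qquad H\in C^\infty(B),\ H>0.
\]
The fiber over a critical point $x$ of $H$ is a closed Reeb orbit of period $1/H(x)$.

Our two main examples are $S^{2n+1}$, where $B=\CP^n$ and $N=n+1$, and $S^*S^{n+1}$ with $n\geq2$, where $N=n$ and $B=Q^n$ is the complex quadric, that is, the space of oriented great circles. We have $r_B=n+2$ if $B=Q^n$ with $n$ even, and $r_B=n+1$ in the other cases.

\begin{theorem}
\label{thm:main}
Every invariant contact form on $S^{2n+1}$, $n\geq 1$, or on $S^*S^{n+1}$, $n\geq2$, has at least $r_B$ simple closed orbits.
\end{theorem}

\begin{remark}
When $r_B=n+1$ this is the Lusternik--Schnirelmann bound for $H$. The content of the theorem is the case of $Q^n$ with $n$ even. There $H$ can have just $n+1$ critical points, because two critical points of middle index can be merged \cite{Tak}. The proof shows that the Reeb flow then has infinitely many simple closed orbits. The Katok metrics show that the bound is sharp.
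\end{remark}

We say that a Finsler metric on $S^m$ \emph{commutes with the round metric} if the two co-norms Poisson commute on the complement of the zero section of $T^*S^m$. This means exactly that the associated contact form is invariant.

\begin{corollary}
Every smooth Finsler metric on $S^m$, $m\geq3$, that commutes with the round metric has at least $2\lfloor\frac{m+1}{2}\rfloor$ prime closed geodesics.
\end{corollary}

The metric is not required to be bumpy, pinched or close to the round one.

\subsection{Multiplicity of elliptic periodic orbits}

A closed orbit is \emph{irrationally elliptic} if its linearized Poincar\'e map is diagonalizable and all its eigenvalues are of the form $e^{2\pi i\theta}$ with $\theta\in\R\setminus\Q$. All iterates of such an orbit are non-degenerate.

\begin{theorem}
\label{thm:elliptic}
Let $M$ be $S^{2n+1}$, or $S^*S^{n+1}$ with $n\geq3$ odd. Let $\alpha$ be an invariant contact form with finitely many simple closed orbits. Then $\alpha$ has $n+1$ irrationally elliptic simple closed orbits, whose periods $T_0,\dots,T_n$ have pairwise irrational ratios. The Floquet multipliers of the $j$-th orbit are $e^{\pm2\pi i\theta_{jl}}$, $l\neq j$, where $\theta_{jl}$ is a non-zero rational multiple of $T_j/T_l-1$.
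\end{theorem}

\begin{corollary}
If a smooth star-shaped hypersurface in $\C^{n+1}$ is invariant under the Hopf action and has exactly $n+1$ closed characteristics, then all of them are irrationally elliptic. Likewise, if $m\geq 4$ is even and a Finsler metric on $S^m$ commuting with the round metric has exactly $m$ prime closed geodesics, then it is bumpy and all of them are irrationally elliptic.
\end{corollary}

\begin{remark}
The closest earlier results are those of \cite{GG4} for Hamiltonian pseudo-rotations of $\CP^n$ and of \cite{CGG1} for Reeb flows. They need no symmetry and they identify the multipliers exactly. In general dimension, however, they assume non-degeneracy and a non-resonance condition that excludes the cancelling pairs described in the introduction.
\end{remark}

\subsection{Non-degenerate contact forms}

Abreu and Macarini \cite{AM1} asked whether a contact form on a prequantization of a non-aspherical base has either $r_B$ or infinitely many simple closed orbits. One step of our argument gives the following partial answer. Here $HM_*(x)$ is the local Morse homology of $H$ at $x$.

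\begin{theorem}
\label{thm:perfect}
Assume that the even quantum homology of $B$ over $\Q$ is semisimple. If an invariant contact form has finitely many simple closed orbits, then $\sum_x\dim HM_*(x)=r_B$, where $x$ runs over the critical points of $H$. In particular, a non-degenerate invariant contact form has either exactly $r_B$ or infinitely many simple closed orbits.
\end{theorem}

This is a contact counterpart of Shelukhin's theorem \cite{She}. The proof follows his strategy, with the circle in place of cyclic groups.

\subsection{The hypothesis of invariance}
\label{sec:invariance}

Invariance provides the real parameter $t$, and with it exact coincidences of actions. For a general contact form, the common index jump theorem \cite{LZ} produces only approximate coincidences, at very large periods. We do not know how to make Lemma \ref{lem:LS} uniform enough to use these.

\section{Basic background on Floer homology}
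\label{sec:background}

All coefficients are rational. Our sign conventions are those of \cite{GG1,She}.

\subsection{Filtered Floer homology}

Let $\LL$ be the space of loops $z$ in $B$ with a capping disk $v$, two cappings of equal area being identified. For a Hamiltonian $K$ set $i_{X_K}\om=-dK$. The action of $(z,v)$ is $\int K(z)\,ds-\int v^*\om$. For $x\in B$ and $k\in\Z$, let $(x,k)$ be the constant loop with a capping of area $-k$. Its action is $K(x)+k$.

The filtered Floer homology $HF^I(K)$ is defined for intervals $I$ with ends outside the action spectrum, which is closed and nowhere dense. We always assume that the ends are chosen in this way. Cap product with $\mathrm{ev}^*[\om]$ is an operator $h$ of degree $-2$ on $HF^I(K)$. The total homology is
\[
V=H_{*+n}(B)\otimes\Q[q,q^{-1}],\qquad \deg q=-2N,
\]
and on $V$ the operator $h$ is quantum multiplication by the class dual to $[\om]$ \cite{PSS}. The spectral invariant $c(e,K)$ of a non-zero class $e\in V$ is continuous and monotone in $K$, and satisfies $c(qe,K)=c(e,K)-1$ and $c(he,K)\leq c(e,K)$. We use the following known facts.

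\begin{itemize}
\item[(F1)] If $K$ is supported in a displaceable open set, then $|c(e,K)-c(e,0)|$ is bounded by a constant depending only on that set. This is the energy-capacity inequality \cite{Ush} combined with the triangle inequality.
\item[(F2)] If the even quantum homology of $B$ is semisimple, then the lengths of the finite bars in the Floer barcode of $K$ are bounded by a constant independent of $K$ \cite{She}. This applies to $\CP^n$ and $Q^n$ \cite{Abr}.
\item[(F3)] For $\CP^n$, the operator $h$ is invertible and $\{h^j[B]\}_{j\in\Z}$ is a basis of $V$. For $Q^n$, the map $h:V_j\to V_{j-2}$ has rank one for every $j\equiv n \pmod 2$, and $h^{n+1}=4qh$ \cite{Bea}. In particular, $he\neq0$ implies $h^je\neq0$ for all $j\geq1$.
\end{itemize}

\subsection{Equilibria}

Let $x$ be an isolated critical point of $H$ and let $A_x$ be the linearization of $X_H$ at $x$. Write the non-zero purely imaginary eigenvalues of $A_x$, with algebraic multiplicity, as $\pm2\pi i\nu_1,\dots,\pm2\pi i\nu_p$ with $\nu_j>0$. We call the $\nu_j$ the \emph{frequencies} of $x$. Each has a Krein sign $\ep_j=\pm1$. The signs are all $+1$ at a local maximum and all $-1$ at a local minimum. For $t>0$ set
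\[
\sigma_x(t)=\sum_j\ep_j\lfloor t\nu_j\rfloor,\qquad r_x(t)=\sum_{l\geq1}\dim_\C\ker(tA_x-2\pi il).
\]
We call $t$ \emph{resonant} for $x$ if $r_x(t)>0$.

\begin{lemma}
\label{lem:LS}
Let $r=r_x(t)$. There are a rotation invariant open neighborhood $\NN$ of $(x,k)$ in $\LL$, a linear circle action on $\C^r$ with non-zero weights, and an equivariant map $f:\overline\NN\to\C^r$, such that $(x,k)$ is the only one-periodic orbit of $tH$ in $f^{-1}(0)$.
\end{lemma}

\begin{proof}
Work in a chart centered at $x$. The kernel of $D=\frac{d}{ds}-tA_x$ on loops is $\ker A_x\oplus\C^r$, where rotation acts trivially on the first summand and with non-zero weights on the second. Let $P=(P_0,f)$ be the $L^2$-orthogonal projection onto this kernel. If $z$ and $z'$ are one-periodic orbits in $\overline\NN$, then $|D(z-z')|\leq\delta|z-z'|$, where $\delta\to0$ as $\NN$ shrinks. Since $D$ is bounded below on $\ker P$, for small $\NN$ the equality $Pz=Pz'$ implies $z=z'$. If $f(z)=0$, then $z$ and all its rotations have the same projection. So $z$ is constant, and hence equal to $x$.
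\end{proof}

In particular, $x$ is an isolated one-periodic orbit of $tH$ when $t$ is not resonant. Its local Floer homology is then given by the following autonomous case of \cite{GG2}.

\begin{lemma}
\label{lem:shift}
If $t$ is not resonant for $x$, the local Floer homology of $(x,k)$ for $tH$ is $HM_*(x)$ with degrees raised by $2\sigma_x(t)+2Nk-n$.
\end{lemma}

\begin{proof}
Split $T_xB$ into the generalized kernel of $A_x$ and its invariant complement. Both subspaces are symplectic. By the splitting lemma, in a Darboux chart $H$ can be deformed to a sum $H_0\oplus H_1$ with $H_1$ a non-degenerate quadratic form, keeping the Hessian fixed and the critical point uniformly isolated. By Lemma \ref{lem:LS}, $x$ also stays uniformly isolated as a one-periodic orbit. The function $H_0$ has no resonant times, so the local Floer homology of $tH_0$ is independent of $t$ and is given by local Morse homology. The Conley--Zehnder index of $tH_1$ exceeds its value for small $t$ by $2\sigma_x(t)$. Now apply the K\"unneth formula.
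\end{proof}

\subsection{Equivariant Floer homology}

For autonomous $K$, the action is invariant under rotation of loops. For bounded $I$, let $E^I(K)$ be the homology of the equivariant complex
\[
CF^I\otimes\Q[u],\qquad \partial+u\delta_1+u^2\delta_2+\cdots,\qquad\deg u=-2.
\]
It is the limit as $m\to\infty$ of the Floer homology of the action on $\LL\times_{S^1}S^{2m+1}$, with degrees lowered by $2m$; see \cite{Vit2,BO,GG3,Sei}. The cohomology of the space on which a Floer complex is defined acts on it by cap product, by counting trajectories that meet a cocycle \cite{Flo,Vit1}. These standard constructions have the following properties.

\begin{itemize}
\item[(E1)] $E^I(K)$ is a finitely generated graded $\Q[u]$-module, and there is an exact triangle $E^I(K)\xrightarrow{u}E^I(K)\to HF^I(K)$. Hence $E^I(K)=0$ if $HF^I(K)=0$. Adjacent intervals give exact triangles. Deformations of $K$ and $I$ during which the ends of $I$ avoid the spectrum give isomorphisms.
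\item[(E2)] $E^I(K)$ is a module over $H^*_{S^1}(\LL)$, compatibly with (E1) and with the action of $H^*(\LL)$ on $HF^I(K)$.
\item[(E3)] Let $U\subset\LL$ be an invariant open set containing all one-periodic orbits of $K$ with action $a$. If $K'$ is $C^2$-close to $K$ and $I$ lies close to $a$, then the actions on $E^I(K')$ and $HF^I(K')$ factor through actions of $H^*_{S^1}(U)$ and $H^*(U)$. These are compatible with (E1) and with shrinking $U$, and the groups split over the components of $U$.
\item[(E4)] If $b<b'$ are regular values of $H$ and $t$ is small, then $E^{(tb,tb')}(tH)$ is the free module $H_{*+n}(\{H<b'\},\{H<b\})\otimes\Q[u]$.
\end{itemize}

Property (E3) holds because all trajectories involved have small energy. By Gromov compactness they consist of loops in $U$, so the cocycles need only be defined over $U$.

We need one particular class, which goes back to Givental \cite{Giv}. Given $(z,v)\in\LL$, the lifts $\tilde z$ of $z$ to $M$ with $\beta(\tilde z')\equiv\int v^*\om$ are closed, and they form a circle. This defines an equivariant circle bundle over $\LL$ whose underlying bundle is $\mathrm{ev}^*M$. Over $(x,k)$, rotation acts on it with weight $-k$. So, with suitable choices of signs, its Euler class $\Omega\in H^2_{S^1}(\LL)$ satisfies
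\begin{equation}
\label{eq:Omega}
\Omega\ \text{lifts}\ \mathrm{ev}^*[\om]\qquad\text{and}\qquad\Omega|_{(x,k)}=ku.
\end{equation}

\section{The Floer homology of the family $tH$}
\label{sec:family}

From now on we assume that $\alpha=\beta/(H\circ\pi)$ has finitely many simple closed orbits. Then $H$ has finitely many critical points. Moreover, every closed Reeb orbit is a fiber, since otherwise its translates under the circle action would be infinitely many closed orbits.

The Reeb flow of $\alpha$ covers the flow of $X_H$, and $\beta(R_\alpha)=H$. Hence a Reeb trajectory over a capped one-periodic orbit of $tH$ returns to its fiber rotated by the action of that orbit. If the action is rational, the trajectory eventually closes up. Therefore,
\begin{equation}
\label{eq:rational}
\text{every one-periodic orbit of $tH$, $t>0$, with rational action is constant.}
\end{equation}

For a critical point $x$ and $k\in\Z$, the \emph{line} of $(x,k)$ is the graph of $t\mapsto tH(x)+k$. We call $x$ and its lines \emph{visible} if $HM_*(x)\neq0$. Let $L_t$ be the set of values of all lines at time $t$. A time $t>0$ is \emph{regular} if it is not resonant for any critical point and no two distinct lines meet at time $t$. The remaining times form a closed discrete set.

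\begin{lemma}
\label{lem:vanish}
If $\overline I\cap L_t=\emptyset$, then $HF^I(tH)=0$ and $E^I(tH)=0$.
\end{lemma}

\begin{proof}
We may assume that the ends of $I$ are rational. Choose $\delta>0$ with $\overline I\cap L_s=\emptyset$ for all $s\in[t,t+\delta]$. By \eqref{eq:rational}, no rational point of $\overline I$ lies in the spectrum of $sH$ for such $s$. Divide $I$ at rational points into intervals $I'$ shorter than $\delta\min H$. The continuation map $HF^{I'}((t+\delta)H)\to HF^{I'}(tH)$ is an isomorphism. It also lowers the action by at least $\delta\min H$, so it is zero. Thus each $HF^{I'}(tH)$ vanishes, and the lemma follows from the exact triangles.
\end{proof}

We can therefore define $HF(t,a)=HF^I(tH)$ and $E(t,a)=E^I(tH)$, where $I$ is any sufficiently small interval around $a$.

\begin{lemma}
\label{lem:regular}
Let $t$ be regular and $a\in L_t$. Then $HF(t,a)$ is the sum of the local Floer homologies of the constant orbits $(x,k)$ of action $a$. The module $E(t,a)$ splits correspondingly, and a cohomology class acts on each summand through its restriction to $(x,k)$. In particular, $h=0$ on $HF(t,a)$ and $\Omega=ku$ on $E(t,a)$.
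\end{lemma}

\begin{proof}
By (E1) we may move $(t,a)$ slightly along its line. As $H>0$, we can make $a$ rational. By \eqref{eq:rational}, all orbits of action $a$ are then constant, and they are isolated by Lemma \ref{lem:LS}. Apply (E3) to a disjoint union of equivariantly contractible neighborhoods of these orbits.
\end{proof}

\begin{proposition}
\label{prop:perfect}
If the even quantum homology of $B$ is semisimple, then $\rho:=\sum_x\dim HM_*(x)$ equals $r_B$, and the Floer barcode of $tH$ has no finite bars for any $t>0$.
\end{proposition}

\begin{proof}
Setting $u=1$ is an exact functor on graded $\Q[u]$-modules. It turns $E^I(tH)$ into a vector space whose dimension is at most $\dim HF^I(tH)$, by (E1). Let $G^I_k(t)$ be the generalized eigenspace of $\Omega$ in this space for the eigenvalue $k\in\Z$.

Suppose that $\overline I$ contains none of the numbers $tH(x)+k$. Passing to a nearby regular time, subdividing $I$ and using Lemma \ref{lem:regular}, we see that $G_k^I(t)=0$. So the ends of an interval can be moved across all other spectral values without changing $G_k^I(t)$. It follows that, for regular values $b<b'$ of $H$, the dimension of $G_k^{(tb+k,tb'+k)}(t)$ is locally constant in $t$. It is therefore given by (E4). Summing over $k$, we get for $I=(a,a')$ that
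\begin{equation}
\label{eq:smith}
\dim HF^I(tH)\geq\sum_{k\in\Z}\dim H_*\bigl(\{tH+k<a'\},\{tH+k<a\}\bigr).
\end{equation}

Assume that $\rho>r_B$. Then the Morse barcode of $H$ has a finite bar, say of length $\ell>0$, besides its $r_B$ infinite bars. Recall that the homology in an interval counts the bars with exactly one end in that interval. Let $t$ be regular and let $a'-a=m$ be an integer larger than $t\ell$. The right-hand side of \eqref{eq:smith} is at least $r_Bm+t\ell-1$.

Up to integer translation, the Floer barcode of $tH$ has $r_B$ infinite bars. By Lemmas \ref{lem:shift} and \ref{lem:regular} it has $\rho$ ends, and so at most $\rho$ finite bars. Their lengths are bounded by the constant $C$ of (F2). Hence the left-hand side of \eqref{eq:smith} is at most $r_Bm+2\rho(C+1)$. For large $t$ this is a contradiction.

Thus $\rho=r_B$, and for regular $t$ every end belongs to an infinite bar. By continuity of barcodes there are no finite bars for any $t$.
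\end{proof}

\section{The localization theorem}
\label{sec:loc}

In this section $B$ is $\CP^n$ or $Q^n$, and we assume that the visible critical points have distinct critical values.

By Proposition \ref{prop:perfect}, $HF^{(a,a')}(tH)$ is the subquotient $\{c<a'\}/\{c<a\}$ of $V$, where $c=c(\cdot,tH)$. In particular it lives in degrees of one parity. By (E1), $E^I(tH)$ is then a free module with $E^I/uE^I=HF^I$, and the triangles of adjacent intervals are short exact sequences.

Fix any $(t,a)$ and a regular time $t'$ close to $t$. Continuation to $t'$ gives a filtration of $E(t,a)$ with one non-zero graded piece for each visible line through $(t,a)$. These pieces are free, and Lemma \ref{lem:regular} applies to them. On the piece of $(y,k_y)$ we have $\Omega=k_yu$. The integers $k_y=a-tH(y)$ are distinct. We say that a line \emph{carries} the degrees of the generators of its piece.

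\begin{theorem}[Localization theorem]
\label{thm:loc}
Suppose that exactly $d+1$ visible lines pass through $(t,a)$ and that $h^d\neq0$ on $HF(t,a)$. Then $r_x(t)\geq d$ for each of the corresponding $d+1$ critical points $x$.
\end{theorem}

The argument is modelled on fixed point formulas for circle actions \cite{AB} and on the index of Fadell and Rabinowitz \cite{FR}. The set of periodic orbits need not be a manifold.

\begin{proof}
Suppose that $r=r_x(t)<d$. Take $\NN$ and $f$ from Lemma \ref{lem:LS} for the loop $(x,k_x)$, and set
\[
U=\LL\setminus\bigl(\partial\NN\cap f^{-1}(0)\bigr),\qquad C=\NN\cap f^{-1}(0).
\]
The set $U$ is open and invariant, it contains all one-periodic orbits of $tH$, and $C$ is closed in $U$. Let $\Theta$ be the image of the equivariant Thom class under
\[
H^{2r}_{S^1}(\C^r,\C^r\setminus0)\xrightarrow{f^*}H^{2r}_{S^1}(\NN,\NN\setminus C)\cong H^{2r}_{S^1}(U,U\setminus C)\to H^{2r}_{S^1}(U).
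\]
The restriction of $\Theta$ to $(x,k_x)$ is $wu^r$, where $w\neq0$ is the product of the weights of $\C^r$. Its restriction to any other constant orbit is zero. Consider the class
\[
\Xi=w\prod_{y\neq x}(\Omega-k_yu)-\Bigl(\prod_{y\neq x}(k_x-k_y)\Bigr)u^{d-r}\,\Theta\ \in H^{2d}_{S^1}(U),
\]
where $y$ runs over the other $d$ critical points. By \eqref{eq:Omega}, $\Xi$ restricts to zero at $(x,k_x)$ and at each $(y,k_y)$.

By (E3), $\Xi$ acts on $E(t,a)$, and by Lemma \ref{lem:regular} it acts as zero on each graded piece. After inverting $u$, the module $E(t,a)$ is the direct sum of the eigenspaces of $\Omega$, and each of them maps isomorphically onto one graded piece. Since $\Xi$ commutes with $\Omega$, it vanishes on every eigenspace. As $E(t,a)$ is free, $\Xi=0$ on $E(t,a)$. Reducing modulo $u$ and using $d-r>0$, we get $h^d=0$ on $HF(t,a)$, a contradiction.
\end{proof}

The next lemma will help us verify the hypothesis $h^d\neq0$.

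\begin{lemma}
\label{lem:switch}
Suppose that $HF_j(t,a)$ is one-dimensional and that the degree $j$ is carried by different lines just before and just after time $t$. If $j$ is the highest degree of $HF(t,a)$, then $h$ is injective on $HF_j(t,a)$. If $j$ is the lowest degree, then $HF_j(t,a)$ lies in the image of $h$.
\end{lemma}

\begin{proof}
In the first case $E_j(t,a)$ is spanned by one element $\hat e$. If $h$ vanishes on $HF_j(t,a)$, then $\Omega\hat e$ is divisible by $u$, so $\Omega\hat e=\lambda u\hat e$ for some $\lambda\in\Q$. In the filtration given by a nearby regular time, $\hat e$ has non-zero image in the piece that carries the degree $j$. Hence $\lambda$ is the integer $k_y$ of that piece. Times before and after $t$ give two different values of $\lambda$, which is absurd. For the second case, apply the same argument to the dual module $\mathrm{Hom}_{\Q[u]}(E(t,a),\Q[u])$ with the dual filtrations.
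\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

Let $B$ be $\CP^n$ or $Q^n$. For regular $t$, Lemma \ref{lem:regular} gives
\begin{equation}
\label{eq:strict}
c(he,tH)<c(e,tH)\quad\text{whenever } he\neq0.
\end{equation}
Applying this to the classes $h^j[B]$, $0\leq j\leq n$, for small $t$, we recover the classical fact that the visible critical points take at least $n+1$ distinct values.

Until the last paragraph of this section we assume that there are exactly $n+1$ visible critical points. Their values are then distinct, so Section \ref{sec:loc} applies. Two of them are the maximum $x_+$ and the minimum $x_-$ of $H$. Their local Morse homologies are one-dimensional, in degrees $2n$ and $0$ respectively.

\begin{proposition}
\label{prop:chain}
For every $\gamma>0$ there is a time $T\in\gamma^{-1}\N$ with the following property: if exactly $d+1$ visible lines pass through a point $(T,a)$, then $h^d\neq0$ on $HF(T,a)$.
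\end{proposition}

\subsection{Proof of Proposition \ref{prop:chain} for $\CP^n$}

Any $T$ will do. By Proposition \ref{prop:perfect}, each visible point has one-dimensional local homology, so $\dim HF(T,a)=d+1$. By (F3), this space has as a basis those classes $h^j[B]$ whose spectral invariant is $a$. Since $c(h^j[B],TH)$ is non-increasing in $j$, these $d+1$ values of $j$ are consecutive. Hence $h^d\neq0$. \qed

\subsection{Proof of Proposition \ref{prop:chain} for $Q^n$}

Now $N=n$ and $h$ has a kernel, so $T$ must be chosen with more care.

\vskip .2cm
\noindent{\bf Step 1.} \emph{Each of $x_+$ and $x_-$ has at least one frequency.}

Suppose that $x_+$ has none. By Lemma \ref{lem:shift}, $(x_+,0)$ has degree $n$ at all times. So for every regular $t$ there is a class $e_t\in V_n$ with $c(e_t,tH)=t\max H$. The maximum is attained only at $x_+$, because any maximum point is visible. Hence $H\leq\max H-\delta+\delta\chi$ for some $\delta>0$ and some function $\chi$ supported in a small displaceable ball. The function $c(\cdot,0)$ takes finitely many values on $V_n\setminus0$. So (F1) gives $c(e_t,tH)\leq t(\max H-\delta)+O(1)$, which is impossible for large $t$. The argument for $x_-$ is the same, with $V_{-n}$ and the inequalities reversed.

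\vskip .2cm
\noindent{\bf Step 2.} \emph{Choice of $T$.}

Fix a small $\tau>0$ such that $2\tau\nu<1$ for every frequency $\nu$ of every visible point. By Dirichlet's theorem there are arbitrarily large $T\in\gamma^{-1}\N$ and integers $m_\nu$ with
\begin{equation}
\label{eq:dirichlet}
|T\nu-nm_\nu|<\tau\nu\quad\text{for all these }\nu.
\end{equation}
Decreasing $\tau$ slightly, we may assume that $T\pm\tau$ are regular. Then $\lfloor(T+\tau)\nu\rfloor=nm_\nu$ and $\lfloor(T-\tau)\nu\rfloor=nm_\nu-1$. For each visible $x$ set $k_x=-\sum_j\ep_jm_{\nu_j}$, the sum being over the frequencies of $x$. Lemma \ref{lem:shift} and Step 1 give the following.
\begin{itemize}
\item[(a)] At time $T+\tau$, the local Floer homology of $(x,k_x)$ is $HM_{*+n}(x)$.
\item[(b)] At time $T-\tau$, the degree of $(x_+,k_{x_+})$ is less than $n$, and that of $(x_-,k_{x_-})$ is greater than $-n$.
\end{itemize}

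\vskip .2cm
\noindent{\bf Step 3.} \emph{The number $s_x=H(x)-\frac1n\sum_j\ep_j\nu_j$ is the same for all visible $x$.}

This is an action-index relation of the type found in \cite{GG1}. By Lemma \ref{lem:shift}, a class carried by a line of $x$ at time $t$ satisfies
\begin{equation}
\label{eq:slope}
\text{action}-\frac{\text{degree}}{2n}=ts_x+O(1).
\end{equation}
Take $t=T+\tau$ with $T$ large. By \eqref{eq:strict} and the relation $h^{n+1}=4qh$, the spectral invariants of $h[B],\dots,h^n[B]$ are distinct and lie in an interval of length less than one. So these classes are carried by $n$ distinct visible points. By \eqref{eq:slope}, these points have the same value $s_x=s$.

Only one of these $n$ classes has degree congruent to $n$ modulo $2n$. By (a), $x_+$ and $x_-$ carry only such degrees. So the remaining visible point $y$ is $x_+$ or $x_-$.

By Step 1, the degree of $(y,0)$ jumps at arbitrarily large times $t$, each time by at most $2n$. The graded dimension of $HF(t,tH(y))$ can be computed just before or just after $t$. Hence another visible line through $(t,tH(y))$ must carry, just after $t$, the degree that $(y,0)$ carried just before $t$. By \eqref{eq:slope}, this forces $s_y=s$.

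\vskip .2cm
\noindent{\bf Step 4.} \emph{A chain of $n+1$ classes.}

For $t\in J=[T-\tau,T+\tau]$, Step 3 gives
\[
tH(x)+k_x=Ts+(t-T)H(x)+\frac1n\sum_j\ep_j(T\nu_j-nm_{\nu_j}).
\]
By \eqref{eq:dirichlet}, this is within $1/4$ of $Ts$ if $\tau$ was chosen small enough. Let $I$ be the interval $(Ts-\frac13,Ts+\frac13)$. For $t\in J$, the visible lines with values in $I$ are exactly those of the $n+1$ loops $(x,k_x)$, and no visible line meets the ends of $I$. So the subquotient $W$ of $V$ defined by $I$ does not depend on $t\in J$. By (a) and Proposition \ref{prop:perfect}, $W$ has the graded dimension of $H_{*+n}(B)$. In particular, its highest and lowest parts $W_{\pm n}$ are one-dimensional.

By (a) and (b), $W_n$ is carried by $x_+$ at time $T+\tau$ and by another point at time $T-\tau$. Its spectral invariant is continuous in $t$, so it passes from one line to another at some crossing. By Lemma \ref{lem:switch}, $h$ is injective on $W_n$. The same argument for $x_-$ shows that $W_{-n}\subset hW$.

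Let $e\in V_n$ represent a generator of $W_n$. Then $he\neq0$, so by (F3) the class $h^ne$ spans the one-dimensional space $hV_{2-n}$. Since $W_{-n}\subset hW$, this space contains a representative of a generator of $W_{-n}$. Therefore $c(e,tH)$ and $c(h^ne,tH)$ both lie in $I$ for all $t\in J$.

By \eqref{eq:strict}, for regular $t\in J$ the numbers $c(h^je,tH)$, $0\leq j\leq n$, are distinct points of $I$. So they are exactly the numbers $tH(x)+k_x$. By continuity the two lists also agree, with multiplicities, at $t=T$. If $d+1$ of these lines pass through $(T,a)$, then $c(h^je,TH)=c(h^{j+d}e,TH)=a$ for some $j$, and hence $h^d\neq0$ on $HF(T,a)$. Every other point $(T,a)$ on a visible line is obtained from one of these by adding an integer to $a$. \qed

\subsection{End of the proof}

\begin{proposition}
\label{prop:freq}
Let $x$ be one of the $n+1$ visible critical points. Then $A_x$ is diagonalizable with eigenvalues $\pm2\pi i\nu_y$, where $y$ runs over the other $n$ visible points and $\nu_y$ is a positive rational multiple of $|H(y)-H(x)|$. In particular, $x$ is a non-degenerate critical point.
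\end{proposition}

\begin{proof}
Divide the $n$ non-zero numbers $H(y)-H(x)$ into commensurability classes. Consider a class with $d$ elements, and choose $\gamma>0$ such that all of them lie in $\gamma\Z$. Let $T$ be given by Proposition \ref{prop:chain}. A line of $y\neq x$ passes through $(T,TH(x))$ if and only if $T(H(y)-H(x))\in\Z$, that is, if and only if $y$ belongs to the class. By Theorem \ref{thm:loc}, $r_x(T)\geq d$. So $A_x$ has $d$ independent eigenvectors with eigenvalues in $2\pi i\gamma\,\Q_{>0}$.

Different classes give different eigenvalues, so we obtain $n$ independent eigenvectors in total. Together with their conjugates they span $T_xB\otimes\C$.
\end{proof}

We can now prove Theorem \ref{thm:main}. We may assume that there are finitely many simple closed orbits. Then $H$ has at least $n+1$ visible critical points. If it has exactly $n+1$, they are non-degenerate by Proposition \ref{prop:freq}, and the Morse inequalities give $r_B\leq n+1$. Otherwise it has at least $n+2\geq r_B$. In both cases the fibers over the visible critical points are at least $r_B$ simple closed orbits. \qed

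\section{Proofs of Theorems \ref{thm:elliptic} and \ref{thm:perfect}}
\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:elliptic}}

Here $r_B=n+1$. By Proposition \ref{prop:perfect} there are exactly $n+1$ visible critical points $x_0,\dots,x_n$, so Section \ref{sec:main} applies. The fiber over $x_j$ has period $T_j=1/H(x_j)$ and linearized Poincar\'e map $\exp(T_jA_{x_j})$. By Proposition \ref{prop:freq}, this map is diagonalizable with eigenvalues $e^{\pm2\pi i\theta_{jl}}$, where $\theta_{jl}$ is a non-zero rational multiple of
\[
T_j\bigl(H(x_l)-H(x_j)\bigr)=T_j/T_l-1.
\]

It remains to show that $T_j/T_l$ is irrational for $j\neq l$. If not, choose $\gamma>0$ with $H(x_j),H(x_l)\in\gamma\Z$, and take $T$ from Proposition \ref{prop:chain}. Lines of both $x_j$ and $x_l$ pass through $(T,0)$, so $h\neq0$ on $HF(T,0)$. But by \eqref{eq:rational}, the orbits of $TH$ with action zero form a finite set of constant loops. By (E3), $h=0$ on $HF(T,0)$, a contradiction. \qed

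\subsection{Proof of Theorem \ref{thm:perfect}}

The first assertion is Proposition \ref{prop:perfect}. If there are finitely many simple closed orbits, they are exactly the fibers over the critical points of $H$. If $\alpha$ is also non-degenerate, these critical points are non-degenerate, so each contributes one to $\sum_x\dim HM_*(x)=r_B$. \qed

\end{document}
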